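\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\says}{\mathrel{\mathsf{says}}}
\newcommand{\spk}{\mathrel{\mathsf{speaksfor}}}
\newcommand{\Says}{\textsf{says}}
\newcommand{\Spk}{\textsf{speaksfor}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\ktob}{\mathit{k2b}}
\newcommand{\Sent}{\mathrm{Sent}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FP}{FOCAL$^{+}$}
\newcommand{\rn}[1]{\textsc{#1}}
\newcommand{\cond}[2]{\begin{description}\item[#1:] #2\end{description}}

\title{Completeness of Belief Semantics for Authorization Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirsch and Clarkson gave the authorization logic FOCAL a belief semantics and a Kripke semantics, proved soundness for both, and turned Kripke models into belief models.
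They conjectured a converse transformation and left completeness open.
Both questions are answered here.
The conjecture is false for their Kripke models, but it becomes true after a repair of the Kripke semantics, and FOCAL is strongly complete for the repaired semantics.
Given infinitely many relation symbols, FOCAL is also complete for belief models whose set of principals can grow, and one further axiom makes it complete when that set is fixed.
The supply of symbols is necessary: completeness fails in every finite relational signature, and four relation symbols suffice to make validity $\Pi^1_1$-hard.
\end{abstract}

\section{Introduction}

An authorization logic lets a guard decide a request by checking a proof about what principals say and who speaks for whom.
Soundness of the logic means that the guard grants only requests that the policy justifies.
Completeness means that every justified request has a proof the guard will accept.

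Hirsch and Clarkson~\cite{HC} introduced a \emph{belief semantics} for their first-order constructive logic FOCAL.
Each principal has a set of formulas, its \emph{worldview}.
A principal says the formulas in its worldview, and $p$ speaks for $q$ when $p$'s worldview is, and remains, included in $q$'s.
Their main results are that every Kripke model yields an equivalent belief model, and that FOCAL is sound for both kinds of model.
They conjectured that a belief model can in turn be made into a Kripke model if new worlds are allowed, and they asked whether FOCAL is complete.

The main difficulty is \Spk.
In the belief semantics it quantifies over all formulas, including those that mention \Spk.
A countermodel to $p\spk q$ must therefore exhibit a formula that $p$ believes and $q$ does not.
Such witnesses are needed at every depth of nested belief, and they must respect the rules for introspection and delegation.
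We show that unused relation symbols can always supply the witnesses.
We also show that, without such symbols, the demand for a witness can force a set to be finite, which no proof system can keep track of.

Our contributions are:
\begin{itemize}
\item a refutation of the conjecture for the Kripke models of~\cite{HC}, and a proof of it for repaired Kripke models (theorem~\ref{thm:btok});
\item strong completeness of FOCAL for the repaired Kripke semantics, whose frame conditions are all first-order (theorem~\ref{thm:complete});
\item completeness for the belief semantics over infinitely many relation symbols, both for growing sets of principals and, with one necessary new axiom, for the fixed sets used in~\cite{HC} (theorem~\ref{thm:complete}); and
\item incompleteness for the belief semantics over every finite relational signature, and the nonexistence of any effective complete proof system over a sufficiently rich one (theorem~\ref{thm:finite}).
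\end{itemize}
To our knowledge, these are the first completeness theorems for FOCAL, and the first for a belief semantics of any authorization logic.

\S\ref{sec:belief} and \S\ref{sec:kripke} define the two semantics and identify where we depart from~\cite{HC}.
\S\ref{sec:transform} transforms models in both directions.
\S\ref{sec:proof} treats the proof system.
\S\ref{sec:related} reviews related work, and \S\ref{sec:conclusion} lists what remains open.
Proofs are collected in the appendix.

\section{Belief Semantics}\label{sec:belief}

Fix a signature $\Sigma$ of function and relation symbols.
It is \emph{relational} if it has no function symbols, constants included.
The terms and formulas of FOCAL are
\begin{align*}
\tau &::= x \mid f(\vec\tau)\\
\phi &::= \true \mid \false \mid r(\vec\tau) \mid \tau=\tau \mid \phi\wedge\phi \mid \phi\vee\phi \mid \phi\imp\phi\\
&\qquad \mid \forall x\,\phi \mid \exists x\,\phi \mid \tau\says\phi \mid \tau\spk\tau .
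\end{align*}
We treat $\neg\phi$ as $\phi\imp\false$, and we identify formulas that differ only in the names of bound variables.

\subsection{Semantic models}

An \emph{algebra} is a nonempty set with an interpretation of the function symbols.
A \emph{formula over} algebra $A$ may use elements of $A$ as constants, and its variable-free terms are identified with their values.
$\Sent(A)$ is the set of such formulas without free variables.
For a valuation $v$ of the variables in $A$, sentence $\phi[v]\in\Sent(A)$ results from replacing the free variables of $\phi$ by their values.

\paragraph{Constructive models.}
A \emph{constructive model} is a partial order $(W,\le)$ of worlds.
Each world $w$ carries an algebra $D_w$, a congruence $=_w$ on it, and relations $r_w$ that respect $=_w$.
If $w\le w'$, then $D_w$ is a subalgebra of $D_{w'}$, and $=_w$ and $r_w$ are contained in $=_{w'}$ and $r_{w'}$.

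\paragraph{Belief structures.}
A \emph{belief structure} adds a worldview $\omega(w,p)\subseteq\Sent(D_w)$ for each world $w$ and each $p\in D_w$.
Three conditions from~\cite{HC} are imposed.
\cond{Worldview Monotonicity}{$\omega(w,p)\subseteq\omega(w',p)$ whenever $w\le w'$.}
\cond{Says Transparency}{$\phi\in\omega(w,p)$ iff $(p\says\phi)\in\omega(w,p)$.}
\cond{Belief Hand-off}{$(p\spk q)\in\omega(w,q)$ implies $\omega(w,p)\subseteq\omega(w,q)$.}

Hirsch and Clarkson instead index worldviews by valuations.
Their $\omega(w,p,v)$ is our $\{\phi:\phi[v]\in\omega(w,p)\}$.
Our presentation makes explicit three conventions that soundness relies on.
Terms with the same value are interchangeable inside worldviews, as $\forall$-elimination requires.
Functions keep their values as worlds grow, so that \Says\ is monotone.
And \Spk\ will compare worldviews under all valuations, since $\forall$-introduction derives $\forall x\,(p\spk q)$ from $p\spk q$.

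\paragraph{Principals.}
In~\cite{HC} the set $P$ of principals is contained in every domain, and individuals outside $P$ believe everything.
The corresponding condition here is:
\cond{Fixed Principals}{If $w\le w'$ and $d\in D_{w'}\setminus D_w$, then $\omega(w',d)=\Sent(D_{w'})$.}
We work in two settings at once.
In the \emph{fixed} setting, all structures must satisfy Fixed Principals.
In the \emph{open} setting they need not, so new principals can appear as the guard's knowledge grows.

\subsection{Semantic validity}

Truth of a sentence over $D_w$ at $w$ is defined by the usual intuitionistic clauses.
That is, atoms, $\wedge$, $\vee$ and $\exists$ are evaluated at $w$, whereas $\imp$ and $\forall$ quantify over all $w'\ge w$.
The other two clauses are
\begin{align*}
B,w\models p\says\phi &\quad\text{iff}\quad \phi\in\omega(w,p),\\
B,w\models p\spk q &\quad\text{iff}\quad \omega(w',p)\subseteq\omega(w',q)\text{ for all }w'\ge w.
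\end{align*}

Worldviews should also be closed under logical consequence.
As stated in~\cite{HC} that requirement is circular, because consequence is defined by quantifying over the models that meet it.
We take its largest solution.
For a set $\mathcal B$ of belief structures and a set $\Gamma$ of formulas, write $\Gamma\models_{\mathcal B}\phi$ if $\phi[v]$ is true whenever all of $\Gamma[v]$ is, at every world of every member of $\mathcal B$ and for every $v$.
Call $\mathcal B$ \emph{closed} if its members satisfy:
\cond{Worldview Closure}{If $\Gamma[v]\subseteq\omega(w,p)$ and $\Gamma\models_{\mathcal B}\phi$, then $\phi[v]\in\omega(w,p)$.}
A \emph{belief model} is a member of a closed set.
We write $\Gamma\models_{\mathsf B}\phi$ for consequence over all belief models, and call $\phi$ \emph{valid} if $\emptyset\models_{\mathsf B}\phi$.
Unions of closed sets are closed.
It follows, by choosing a closed set to witness each non-consequence, that the belief models are exactly the structures whose worldviews are closed under $\models_{\mathsf B}$.

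The fixed setting has the same consequence relation as models with an explicit $P$.
Given a structure and a world $w$, keep the worlds above $w$ and put $P=D_w$.
Then add an isolated world with domain $P$, at which equality is identity and everyone believes everything.
Doing so for every world of a closed set gives a closed set and preserves truth.
The isolated world also trivializes the Worldview Equality condition of~\cite{HC}, which constrains only principals that are equal at all worlds.
We therefore omit that condition.

\section{Kripke Semantics}\label{sec:kripke}

\subsection{Modal models}

A \emph{modal model} is a constructive model with an accessibility relation $\le_p$ for each individual $p$, subject to the frame conditions of \S\ref{sec:frame}.
If $w\le_p u$, we require that $p\in D_w$ and that $D_w$ be a subalgebra of $D_u$.
For $p\in D_w$, let
\[
R_p(w)=\{u : w\le w'\le_p u\text{ for some }w'\}.
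\]
In the fixed setting we also require $R_d(w')=\emptyset$ whenever $w\le w'$ and $d\in D_{w'}\setminus D_w$.

Our first repair is already in place.
In~\cite{HC}, relations and equality must grow along $\le_p$.
Here they need not, so a principal can be ignorant of an atomic fact.

\subsection{Semantic validity}

The first-order clauses are unchanged, and
\begin{align*}
K,w\models p\says\phi &\quad\text{iff}\quad K,u\models\phi\text{ for all }u\in R_p(w),\\
K,w\models p\spk q &\quad\text{iff}\quad R_q(w')\subseteq R_p(w')\text{ for all }w'\ge w.
\end{align*}
We write $\Gamma\models_{\mathsf K}\phi$ for consequence over all modal models.

The clause for \Spk\ is the second repair.
The clause in~\cite{HC} compares $\le_p$ and $\le_q$ on whole reachable components.
Ours compares only the worlds that $p$ and $q$ consider possible now or later.
It is a constructive form of the local comparison of van Ditmarsch et al.~\cite{DHK}.

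\subsection{Frame conditions}\label{sec:frame}

We keep three conditions from~\cite{HC}.
\cond{IT}{$w\le_p u\le_p z$ implies $w\le w'\le_p z$ for some $w'$.}
\cond{ID}{$w\le_p z$ implies $w\le w'\le_p u\le_p z$ for some $w'$ and $u$.}
\cond{F2}{$w\le_p u\le u'$ implies $w\le w'\le_p u'$ for some $w'$.}
With the new clause for \Spk, their condition H for hand-off is replaced by:
\cond{HO}{For $p,q\in D_w$, if $R_q(u)\subseteq R_p(u)$ for all $u\in R_q(w)$, then $R_q(w)\subseteq R_p(w)$.}

The last condition of~\cite{HC}, \emph{weak speaksfor}, is about formulas rather than frames.
We do not make it part of the definition of modal model.
We state it over all $w'\ge w$, to match the belief semantics.
\cond{WSF}{If $K,w\not\models p\spk q$, then there are $w'\ge w$ and $\phi\in\Sent(D_{w'})$ such that $K,w'\models p\says\phi$ and $K,w'\not\models q\says\phi$.}
The converse implication holds in every modal model.

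\section{Semantic Transformation}\label{sec:transform}

For a modal model $K$, let $\ktob(K)$ have the same constructive model and the worldviews
$\omega(w,p)=\{\phi:K,w\models p\says\phi\}$.
The transformation theorem of~\cite{HC} survives our repairs.

\begin{proposition}\label{prop:ktob}
If $K$ satisfies WSF, then $\ktob(K)$ is a belief model, and it makes the same sentences true as $K$ at each world.
\end{proposition}

What should a converse say?
It cannot ask that the same formulas be true \emph{throughout} both models.
The example in \cite[\S4]{HC} has one world, at which $\neg X$ and $p\says X$ hold but $p\says\false$ does not.
Any Kripke model with the first two formulas true everywhere has the third true everywhere.
So the most we can ask is that truth be preserved at the original worlds.
Without the repairs, even that is impossible.

\begin{proposition}\label{prop:false}
Let $Z$ be a nullary relation symbol.
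In either setting, there is a belief model with a world that refutes both
\[
Z\imp(p\says Z)\qquad\text{and}\qquad (p\spk q)\imp\bigl(q\says(p\spk q)\bigr).
\]
Both formulas hold in every well-formed modal model in the sense of~\cite{HC}.
Hence no world of any such model is equivalent to that world.
\end{proposition}

Each formula is responsible for one of our repairs.
With both made, the conjecture holds.

\begin{theorem}\label{thm:btok}
For every belief model $B$ over $\Sigma$ there is a modal model $K$, over $\Sigma$ extended by countably many nullary relation symbols, such that:
\begin{enumerate}
\item the worlds of $B$ form a $\le$-upward closed subset of $K$, with the same order, domains and interpretation of $\Sigma$;
\item $B,w\models\phi$ iff $K,w\models\phi$, for every world $w$ of $B$ and every $\Sigma$-sentence $\phi$ over $D_w$; and
\item $K$ satisfies WSF.
\end{enumerate}
\end{theorem}

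Thus $B$ is recovered exactly by restricting $\ktob(K)$ to the worlds and signature of $B$.
The new symbols serve only to witness WSF at the new worlds.
Forgetting them leaves a modal model over $\Sigma$ that satisfies (1) and (2).

The construction has two stages.
The first builds transitive, dense accessibility relations while treating \Spk\ as a primitive relation.
The second attaches finite \emph{labels} to worlds.
A label can hand a fresh proposition to a principal $p$, in such a way that exactly the principals for whom $p$ speaks come to believe it.

\section{Proof System}\label{sec:proof}

FOCAL~\cite{HC} derives judgments $\Gamma\vdash\phi$.
It has the natural deduction rules of intuitionistic first-order logic, including weakening.
Its equality rules make $=$ an equivalence relation that is respected by function and relation symbols.
Its remaining rules are below, where $\tau\says\Gamma$ means $\{\tau\says\psi:\psi\in\Gamma\}$.
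\begin{gather*}
\frac{\Gamma\vdash\phi}{\tau\says\Gamma\vdash\tau\says\phi}\ \rn{says-lri}
\qquad
\frac{\Gamma\vdash\tau\says\phi}{\tau\says\Gamma\vdash\tau\says\phi}\ \rn{says-li}
\\[1ex]
\frac{\tau\says\Gamma\vdash\phi}{\tau\says\Gamma\vdash\tau\says\phi}\ \rn{says-ri}
\qquad
\frac{\Gamma\vdash\tau_2\says(\tau_1\spk\tau_2)}{\Gamma\vdash\tau_1\spk\tau_2}\ \rn{sf-i}
\\[1ex]
\frac{\Gamma\vdash\tau_1\spk\tau_2\quad\Gamma\vdash\tau_1\says\phi}{\Gamma\vdash\tau_2\says\phi}\ \rn{sf-e}
\qquad
\frac{}{\Gamma\vdash\tau\spk\tau}\ \rn{sf-r}
\\[1ex]
\frac{\Gamma\vdash\tau_1\spk\tau_2\quad\Gamma\vdash\tau_2\spk\tau_3}{\Gamma\vdash\tau_1\spk\tau_3}\ \rn{sf-t}
\end{gather*}
For infinite $\Gamma$, the judgment means that some finite subset derives $\phi$.
The three \Says\ rules yield Necessitation, distribution of \Says\ over $\imp$, and the equivalence of $\tau\says\phi$ with $\tau\says(\tau\says\phi)$.

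Let \FP\ be FOCAL with the following \emph{constant principals} axiom, in which $x$ is not free in $\psi$:
\begin{equation}
\forall x\,(\psi\vee\phi)\ \imp\ \psi\vee\forall x\,\bigl(\phi\vee(x\says\false)\bigr).\tag{CP}
\end{equation}
From now on, $\vdash$ means derivability in FOCAL in the open setting, and in \FP\ in the fixed setting.

\subsection{Soundness and completeness}

Soundness is proved as in~\cite{HC}, with one new case for CP.

\begin{proposition}\label{prop:sound}
If $\Gamma\vdash\phi$, then $\Gamma\models_{\mathsf B}\phi$ and $\Gamma\models_{\mathsf K}\phi$.
\end{proposition}

The new axiom is needed.
In particular, FOCAL itself is incomplete for the fixed principals of~\cite{HC}.

\begin{proposition}\label{prop:cp}
For nullary $Z$ and unary $r$, FOCAL does not derive the instance of CP with $\psi=Z$ and $\phi=r(x)$.
\end{proposition}

Nothing else is missing.

\begin{theorem}\label{thm:complete}
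In both settings, for every signature $\Sigma$, set $\Gamma$ and formula $\phi$:
\begin{enumerate}
\item $\Gamma\vdash\phi$ iff $\Gamma\models_{\mathsf K}\phi$.
\item If infinitely many relation symbols of $\Sigma$ occur in neither $\Gamma$ nor $\phi$, then $\Gamma\vdash\phi$ iff $\Gamma\models_{\mathsf B}\phi$.
\end{enumerate}
\end{theorem}

Part (2) covers every finite policy $\Gamma$ as soon as $\Sigma$ has infinitely many relation symbols, of any arities.

\subsection{Finite signatures}

Is the hypothesis about unused symbols an artifact of our proof?
It is not.

\begin{theorem}\label{thm:finite}
In both settings, the following hold for the belief semantics.
\begin{enumerate}
\item Over every signature, there are an infinite $\Gamma$ and a $\phi$ with $\Gamma\models_{\mathsf B}\phi$ but $\Gamma\nvdash\phi$.
\item Over every finite relational signature, some valid formula is not derivable.
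\item Over every finite relational signature containing a unary, a binary and two ternary symbols, validity is $\Pi^1_1$-hard. In particular, the valid formulas are not recursively enumerable.
\end{enumerate}
\end{theorem}

So, over a relational signature, the proof system derives all valid formulas if and only if the signature is infinite.

The idea behind (3) is to write a policy that leaves two principals nothing to disagree about except how many individuals exist, while denying that one speaks for the other.
First-order sentences cannot tell infinite sizes apart, so the policy can hold only in a finite domain.
Finiteness, in turn, pins down the natural numbers.

These results bear on how a policy should be read.
If the vocabulary is regarded as closed, two principals may run out of things to disagree about, and that alone makes one speak for the other.
If the vocabulary can always be extended, delegation follows from a finite policy only when the rules derive it.

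\section{Related Work}\label{sec:related}

The closest work is that of Hirsch and Clarkson~\cite{HC}.
The logic, the belief semantics, $\ktob$, and conditions IT, ID, F2 and WSF are taken from there, and propositions~\ref{prop:ktob} and~\ref{prop:sound} adapt their results.
The distinction between inclusion of accessibility relations and inclusion of beliefs goes back to Abadi et al.~\cite{ABLP}.

Kripke completeness is known for several other authorization logics.
Garg and Abadi~\cite{GA} treat propositional logics that validate $\phi\imp(p\says\phi)$, which FOCAL rejects.
Garg's DTL$_0$~\cite{Garg} has no \Spk.
The logic BL$_{\mathsf{sf}}$ of Genovese et al.~\cite{GGR} lacks hand-off and interprets \Spk\ as a primitive relation.
None of these results concerns inclusion of worldviews.
For the later first-order logic FLAFOL, Hirsch et al.~\cite{FLAFOL} prove cut elimination and non-interference.

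Van Ditmarsch et al.~\cite{DHK} axiomatize ``knows at least as much as'' in classical propositional modal logic, using an additional inference rule.
The idea of witnessing a failed comparison by a fresh atom comes from that work.
Theorem~\ref{thm:complete} shows that FOCAL needs no additional rule.
Baltag and Smets~\cite{BS} axiomatize comparisons between groups over propositional S5, by way of pseudo-models; our first stage plays a similar role.
Their Known Superiority axiom is the analogue of the second formula in proposition~\ref{prop:false}.
Konolige~\cite{Konolige} and Lorini~\cite{Lorini} relate syntactic models of belief to Kripke models in classical logic.

Density is delicate in quantified modal logic, because an interpolated world may need individuals that its successor lacks.
Corsi~\cite{Corsi} and Shehtman~\cite{Shehtman} prove completeness for classical quantified logics with density, and we share their step-by-step approach.
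Here one edge can belong to many principals, each needing its own interpolant, and we use elementary extensions to make room for them.
Modalities indexed by terms are studied by Fitting et al.~\cite{FTV}.
Axiom CP relativizes the constant-domain axiom, whose completeness is due to G\"ornemann~\cite{Gornemann}.
That expressing finiteness destroys axiomatizability is familiar from Trakhtenbrot~\cite{Trakhtenbrot}.
What we add is that \Spk\ can express it.

\section{Concluding Remarks}\label{sec:conclusion}

Given an inexhaustible vocabulary, the belief semantics, the repaired Kripke semantics and the proof system agree on every finite policy.
A guard's designer can therefore specify in terms of worldviews and still look for countermodels among Kripke frames.

Some questions remain.
We have not classified the signatures that have function symbols but only finitely many relation symbols.
We do not know whether theorem~\ref{thm:btok} can achieve WSF without new symbols.
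The non-interference conjecture of~\cite{HC} is not addressed here.
Finally, unlike the soundness proofs of~\cite{HC}, our proofs have not been mechanized, and they use classical logic and the axiom of choice.

\begin{thebibliography}{99}\small
\bibitem{ABLP} M.~Abadi, M.~Burrows, B.~Lampson, and G.~Plotkin. A calculus for access control in distributed systems. \emph{ACM TOPLAS}, 15(4), 1993.
\bibitem{BS} A.~Baltag and S.~Smets. Learning what others know. In \emph{LPAR}, 2020. arXiv:2109.07255.
\bibitem{Corsi} G.~Corsi. Quantified modal logics of positive rational numbers and some related systems. \emph{Notre Dame J. Formal Logic}, 34(2), 1993.
\bibitem{DHK} H.~van Ditmarsch, W.~van der Hoek, and B.~Kooi. Knowing more: from global to local correspondence. In \emph{IJCAI}, 2009.
\bibitem{FTV} M.~Fitting, L.~Thalmann, and A.~Voronkov. Term-modal logics. \emph{Studia Logica}, 69, 2001.
\bibitem{Garg} D.~Garg. Principal-centric reasoning in constructive authorization logic. In \emph{Workshop on Intuitionistic Modal Logic and Applications}, 2008.
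\bibitem{GA} D.~Garg and M.~Abadi. A modal deconstruction of access control logics. In \emph{FoSSaCS}, 2008.
\bibitem{GGR} V.~Genovese, D.~Garg, and D.~Rispoli. Labeled sequent calculi for access control logics: Countermodels, saturation and abduction. In \emph{CSF}, 2012.
\bibitem{Gornemann} S.~G\"ornemann. A logic stronger than intuitionism. \emph{J. Symbolic Logic}, 36(2), 1971.
\bibitem{FLAFOL} A.~K. Hirsch, P.~H. Azevedo de Amorim, E.~Cecchetti, R.~Tate, and O.~Arden. First-order logic for flow-limited authorization. In \emph{CSF}, 2020. arXiv:2001.10630.
\bibitem{HC} A.~K. Hirsch and M.~R. Clarkson. Belief semantics of authorization logic. In \emph{CCS}, 2013. arXiv:1302.2123.
\bibitem{Konolige} K.~Konolige. \emph{A Deduction Model of Belief}. Morgan Kaufmann, 1986.
\bibitem{Lorini} E.~Lorini. Rethinking epistemic logic with belief bases. arXiv:1812.07079, 2018.
\bibitem{Rogers} H.~Rogers. \emph{Theory of Recursive Functions and Effective Computability}. McGraw-Hill, 1967.
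\bibitem{Shehtman} V.~Shehtman. On Kripke completeness of some modal predicate logics with the density axiom. In \emph{Advances in Modal Logic}, volume 12, 2018.
\bibitem{Trakhtenbrot} B.~A. Trakhtenbrot. The impossibility of an algorithm for the decidability problem on finite classes. \emph{Doklady Akad. Nauk SSSR}, 70, 1950.
\end{thebibliography}

\appendix
\section*{Appendix: Proofs}

In both semantics, truth is monotone along $\le$, by induction on sentences.
In a modal model,
\begin{equation}\label{eq:idem}
R_p(w)=\bigcup_{u\in R_p(w)}R_p(u).
\end{equation}
Inclusion $\subseteq$ follows from ID, and $\supseteq$ from F2 followed by IT.
Hence $p\says\phi$ and $p\says(p\says\phi)$ are true at the same worlds.
If $q\says(p\spk q)$ is true at $w$, it is true at every $w'\ge w$, where HO gives $R_q(w')\subseteq R_p(w')$.
So hand-off holds in modal models.

\subsection*{Proposition \ref{prop:ktob}.}
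\begin{proof}
The observations above show that $\ktob(K)$ is a belief structure.
It satisfies Fixed Principals in the fixed setting.
Truth agrees by induction, using the definition of $\omega$ for \Says, and WSF and its converse for \Spk.
Suppose $\Gamma[v]\subseteq\omega(w,p)$ and $\Gamma\models_{\{\ktob(K)\}}\phi$.
Every $u\in R_p(w)$ makes $\Gamma[v]$ true, hence also $\phi[v]$.
So $\phi[v]\in\omega(w,p)$, and the set $\{\ktob(K)\}$ is closed.
\end{proof}

\subsection*{Proposition \ref{prop:false}.}
\begin{proof}
Take three $\le$-incomparable worlds $o,a,b$ with domain $\{p,q\}$ and with identity as equality.
Let $Z$ hold at $o$ and $a$ only.
Put $R_q(w)=\{a,b\}$ for all $w$, and
\[
R_p(o)=\{a,b\},\qquad R_p(a)=\{a\},\qquad R_p(b)=\{b\}.
\]
These relations are transitive and dense.
The only inclusion that ever fails is $R_q(w)\subseteq R_p(w)$, for $w\in\{a,b\}$.
Since $a$ belongs to every $R_q(w)$, HO holds.
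The two failures are witnessed by $Z$ at $a$ and by $\neg Z$ at $b$, so WSF holds.
Both formulas are false at $o$, and proposition~\ref{prop:ktob} supplies the belief model.

In the modal models of~\cite{HC}, relations grow along both $\le$ and $\le_p$, so the first formula holds.
The second is one direction of the Fact that ends the proof of \cite[proposition~2]{HC}.
\end{proof}

\subsection*{Proposition \ref{prop:sound}.}
\begin{proof}
We use induction on derivations.
The first-order rules are standard, and \rn{sf-e}, \rn{sf-r} and \rn{sf-t} are immediate in both semantics.

In belief models, \rn{says-lri} follows from the induction hypothesis and Worldview Closure.
Rule \rn{says-li} applies Closure and then Transparency, and \rn{says-ri} applies them in the other order.
Rule \rn{sf-i} follows from Monotonicity and Belief Hand-off.
In modal models, the three \Says\ rules follow by applying the induction hypothesis at each $u\in R_p(w)$ and using~\eqref{eq:idem}.
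Hand-off was checked above.

For CP in the fixed setting, suppose that $\forall x\,(\psi\vee\phi)$ is true at $w$ and $\psi$ is not.
Let $w'\ge w$ and $d\in D_{w'}$.
If $d\in D_w$, then $\phi(d)$ is true at $w$, hence at $w'$.
Otherwise $d\says\false$ is true at $w'$.
\end{proof}

\subsection*{Proposition \ref{prop:cp}.}
\begin{proof}
Replace each $\tau\says\phi$ by $\phi$, and each \Spk\ formula by $\true$.
This maps FOCAL derivations to intuitionistic derivations.
It maps the instance to an equivalent of $\forall x\,(Z\vee r(x))\imp Z\vee\forall x\,r(x)$.
That formula fails at $w$ in the model $w<w'$ with $D_w=\{a\}$ and $D_{w'}=\{a,b\}$, where $r$ holds only of $a$ and $Z$ holds only at $w'$.
\end{proof}

\subsection*{Theories and scaffolds.}

Theorems~\ref{thm:btok} and~\ref{thm:complete} rest on three lemmas.
To treat both settings together, let $\nu(x)$ be $x\says\false$ in the fixed setting and $\true$ in the open one.
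In either case,
\begin{equation}\label{eq:nu}
\vdash\ \forall x\,(\psi\vee\phi)\imp\psi\vee\forall x\,(\phi\vee\nu(x))\qquad(x\text{ not free in }\psi).
\end{equation}

A \emph{theory} over an algebra $A$ is a subset of $\Sent(A)$ that contains $\theta[v]$ whenever $\vdash\theta$, and that is closed under modus ponens.
It is \emph{prime} if it omits $\false$ and contains a disjunct of each of its disjunctions.
A theory over an extension of $A$ is \emph{conservative} over $\Theta$ if its intersection with $\Sent(A)$ is $\Theta$.
Write $\Gamma\vdash_A\phi$ if $\phi$ is in the least theory containing $\Gamma$.
A pair $(\Gamma,\Delta)$ is \emph{consistent} if $\Gamma$ derives no finite disjunction of members of $\Delta$, the empty disjunction being $\false$.
Write $A[C]$ for the free extension of $A$ by new constants $C$.
We use the following standard facts.
\begin{itemize}
\item The deduction theorem holds for $\vdash_A$. By Zorn's lemma, each consistent pair $(\Gamma,\Delta)$ is therefore separated by a prime theory that contains $\Gamma$ and omits $\Delta$.
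\item If $\Gamma$ and $\phi(x)$ are over $A$, and $\Gamma\vdash_{A[c]}\phi(c)$, then $\Gamma\vdash_A\forall x\,\phi$. This is an induction on uses of modus ponens. In the base case, write the values of $v$ as terms in $c$ and elements of $A$, substitute those terms into $\theta$, and generalize.
\item Homomorphisms act on sentences, and the preimage of a prime theory is a prime theory.
\end{itemize}

A \emph{scaffold} is a partial order of worlds $w$, each with an algebra $D_w$ and a prime theory $\Theta_w$ over it.
If $w\le w'$, then $D_w$ must be a subalgebra of $D_{w'}$, and $\Theta_w\subseteq\Theta_{w'}$.
Moreover:
\begin{enumerate}
\item[(S1)] If $\exists x\,\phi\in\Theta_w$, then $\phi(d)\in\Theta_w$ for some $d\in D_w$.
\item[(S2)] If $(\phi\imp\psi)\notin\Theta_w$, then $\phi\in\Theta_{w'}$ and $\psi\notin\Theta_{w'}$ for some $w'\ge w$.
\item[(S3)] If $\forall x\,\phi\notin\Theta_w$, then $\phi(d)\notin\Theta_{w'}$ for some $w'\ge w$ and $d\in D_{w'}$.
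\item[(S4)] If $w\le w'$ and $d\in D_{w'}\setminus D_w$, then $\nu(d)\in\Theta_{w'}$.
\end{enumerate}
Here the sentences in (S2) and (S3) range over $\Sent(D_w)$.
In a scaffold we write $\omega(w,p)=\{\phi:(p\says\phi)\in\Theta_w\}$.
By the \Says\ rules, this is a theory over $D_w$, and it contains $\phi$ iff it contains $p\says\phi$.

\begin{lemma}\label{lem:realize}
If $(\Gamma,\Delta)$ is consistent over $A$, there is a scaffold with a least world $r$ such that $D_r=A[C]$ for some $C$, and $\Theta_r$ contains $\Gamma$ and omits $\Delta$.
\end{lemma}

\begin{proof}
A \emph{diagram} is a rooted tree whose nodes have finite depth.
Each node $t$ has an algebra $A_t$ and a prime theory $\Phi_t$ over it.
Each child $t'$ of $t$ has a homomorphism $h:A_t\to A_{t'}$ with $h\Phi_t\subseteq\Phi_{t'}$.
We enlarge diagrams by adding leaves, extending algebras freely, extending theories conservatively, and extending the maps $h$.
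The union of a chain of enlargements is again an enlargement.

\emph{Propagation.}
Suppose $\Phi_t$ is extended conservatively to a prime $\Phi_t^+$ over $A_t[c]$, and let $t'$ be a child.
Extend $h$ to $A_t[c]\to A_{t'}[c]$ by $h(c)=c$.
Then the pair $(\Phi_{t'}\cup h\Phi_t^+,\ \Sent(A_{t'})\setminus\Phi_{t'})$ is consistent.
Otherwise $\Phi_{t'}$ and $(h\gamma)(c)$ derive $\delta$, for some $\gamma(c)\in\Phi_t^+$ and $\delta\in\Sent(A_{t'})\setminus\Phi_{t'}$.
But $\exists x\,\gamma\in\Phi_t$ by conservativity, so $\exists x\,h\gamma\in\Phi_{t'}$ and hence $\delta\in\Phi_{t'}$, a contradiction.
By recursion on depth, the extension thus propagates through the subtree of any child.

\emph{Repairs.}
Start with a single node whose theory separates $(\Gamma,\Delta)$.
We use four operations.
\begin{enumerate}
\item[(a)] If $\exists x\,\phi\in\Phi_t$, extend $\Phi_t$ conservatively to a prime theory over $A_t[c]$ containing $\phi(c)$, and propagate to all children.
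\item[(b)] If $(\phi\imp\psi)\notin\Phi_t$, add a child over $A_t$ whose theory contains $\Phi_t$ and $\phi$ and omits $\psi$.
\item[(c)] If $\forall x\,\phi\notin\Phi_t$, add a child over $A_t[c]$ whose theory contains $\Phi_t$ and omits $\phi(c)$.
\item[(d)] If $t'$ is a child of $t$, $d\in A_{t'}$ and $\nu(d)\notin\Phi_{t'}$, extend $\Phi_t$ conservatively to a prime theory over $A_t[c]$ that omits every $\phi(c)$ with $(h\phi)(d)\notin\Phi_{t'}$. Put $h(c)=d$, leave the subtree of $t'$ alone, and propagate to the other children.
\end{enumerate}
The first three are possible by the standard facts.
If (d) were impossible, primeness would give $\Phi_t\vdash_{A_t[c]}\delta\vee\phi(c)$ for some $\delta\in\Sent(A_t)\setminus\Phi_t$ and some $\phi$ with $(h\phi)(d)\notin\Phi_{t'}$.
Then $\forall x\,(\delta\vee\phi)\in\Phi_t$.
By~\eqref{eq:nu} and primeness, $\forall x\,(\phi\vee\nu(x))\in\Phi_t$.
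So $(h\phi)(d)\vee\nu(d)\in\Phi_{t'}$, a contradiction.

In one round, well-order all instances of (a)--(d) in the current diagram and perform them in turn, taking unions at limits.
Take the union of countably many successive rounds.
The result has the witnesses required by (S1)--(S3), along the maps $h$.
Also, each $d\in A_{t'}$ is in the image of $h$ or has $\nu(d)\in\Phi_{t'}$.

\emph{Inclusions.}
It remains to replace the maps $h$ by inclusions.
We define algebras $D_t$ and surjective homomorphisms $\pi_t:D_t\to A_t$ by recursion on depth.
At the root, $\pi_t$ is the identity.
For a child $t'$ of $t$, let $D_{t'}$ be the disjoint union of $D_t$ and $A_{t'}\setminus h(A_t)$.
Let $\pi_{t'}$ be $h\pi_t$ on the first part and the identity on the second.
On tuples from $D_t$, interpret $f$ as in $D_t$.
On any other tuple $\vec d$, let its value be any $\pi_{t'}$-preimage of $f(\pi_{t'}\vec d)$.
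Put $\Theta_t=\pi_t^{-1}\Phi_t$.
Surjectivity gives (S1)--(S3).
An element satisfies $\nu$ at the non-root node where it first appears, and hence at all later nodes, which gives (S4).
\end{proof}

\begin{lemma}\label{lem:dense}
Every scaffold $H$ extends to a scaffold with relations $\to_p$ such that:
\begin{enumerate}
\item[(R1)] If $w\to_p u$, then $p\in D_w$, and $D_w$ is a subalgebra of $D_u$.
\item[(R2)] If $w\le w'\to_p u\le u'$ and $p\in D_w$, then $w\to_p u'$.
\item[(R3)] $w\to_p z$ iff $w\to_p u\to_p z$ for some $u$.
\item[(R4)] If $(p\spk q)\in\Theta_w$ and $w\to_q u$, then $w\to_p u$.
\item[(R5)] For $p\in D_w$ and $\phi\in\Sent(D_w)$: $\phi\in\omega(w,p)$ iff $\phi\in\Theta_u$ whenever $w\to_p u$.
\end{enumerate}
The worlds of $H$ keep their order, domains and theories.
They are $\le$-incomparable with the new worlds, and no $\to_p$ edge ends in $H$.
\end{lemma}

\begin{proof}
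A \emph{network} is a disjoint union of scaffolds, called \emph{blocks}, with a strict partial order $\sqsubset$ on the blocks.
One block is $H$, and it is $\sqsubset$-minimal.
Every other block $b$ has a least world $r_b$, its \emph{root}.
If $b\sqsubset b'$ and $b\ne H$, then $D_{r_b}$ must be a subalgebra of $D_{r_{b'}}$.
For $w$ in block $a$ and $z$ in block $b$, define
\[
w\to_p z\quad\text{iff}\quad a\sqsubset b,\quad p\in D_w,\quad D_w\text{ is a subalgebra of }D_{r_b},\quad\text{and}\quad\omega(w,p)\subseteq\Theta_{r_b}.
\]
Every network satisfies (R1), (R2), and the ``only if'' of (R5).
Rule \rn{sf-e} gives (R4).
The relations are transitive: if $w\to_p u$ and $\phi\in\omega(w,p)$, then $(p\says\phi)\in\omega(w,p)\subseteq\Theta_u$, so $\phi\in\omega(u,p)$.
We must arrange the ``if'' of (R5), and density.

An \emph{enlargement} of a network may add blocks, and may add worlds to blocks other than $H$.
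It keeps $H$, the roots, and the orders on old worlds and old blocks.
It may extend the algebra of an old world outside $H$, but only by individuals that occur nowhere in the old network, and it must extend the theory conservatively.
Finally, it must preserve all edges.
These conditions imply that an edge $w\to_p z$ of the enlargement, with $w$, $z$ and $p$ old, was already an edge.
The union of a chain of enlargements is a network that enlarges each of them, and each of its edges is present at some stage.

\emph{Adding a counterexample.}
Let $\phi\in\Sent(D_w)\setminus\omega(w,p)$, with $w$ in block $a$.
Apply lemma~\ref{lem:realize} over $D_w$ to $(\omega(w,p),\{\phi\})$, using new individuals outside $D_w$.
Add the resulting block above all blocks $c\sqsubseteq a$.
Its root $u$ has $w\to_p u$ and $\phi\notin\Theta_u$.

\emph{Adding an interpolant.}
Let $w\to_p r$, where $w$ is in block $a$ and $r$ is the root of block $b$.
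The pair
\[
\bigl(\omega(w,p),\ \{p\says\psi:\psi\in\Sent(D_w)\setminus\Theta_r\}\bigr)
\]
is consistent over $D_w$.
Otherwise $\omega(w,p)$ contains a disjunction of sentences $p\says\psi_i$ from the second set.
It then contains $p\says\bigvee_i\psi_i$, and therefore $\bigvee_i\psi_i$.
That is impossible, since $\omega(w,p)\subseteq\Theta_r$ and $\Theta_r$ is prime.
Lemma~\ref{lem:realize} gives a new block whose root $u$ separates the pair, with $D_u=D_w[C]$.

Each finite subset of $\omega(u,p)$ can be satisfied at $r$.
Indeed, write its conjunction as $\gamma(\vec c)$, with $\vec c$ from $C$ and $\gamma(\vec x)$ over $D_w$.
Then $(p\says\exists\vec x\,\gamma)\in\Theta_u$.
By the choice of $u$ we have $\exists\vec x\,\gamma\in\Theta_r$, and (S1) gives witnesses in $D_r$.

Call the blocks $c\sqsupseteq b$ the \emph{cone}.
It contains neither $a$ nor $H$, and $D_r$ is a subalgebra of every domain in it.
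Regard the cone as a classical first-order structure with a sort of worlds and a sort of individuals.
It has predicates for $\le$, for membership in each block, for $d\in D_z$, for the graph of each function at $z$, and, for each formula $\phi(\vec x)$, for $\phi(\vec d)\in\Theta_z$.
By compactness and the previous paragraph, it has an elementary extension, marked by a star, with values for $C$ in $D_r^*$ that satisfy all of $\omega(u,p)$ at $r$.
These values determine a homomorphism
\[
g:D_u\to D_r^*,\qquad g\text{ is the identity on }D_w,\qquad g\,\omega(u,p)\subseteq\Theta_r^*.
\]
Take the added elements to be new, and discard any added worlds that lie in no block.
Being a scaffold with a given root is expressed by a set of first-order sentences.
So is each inclusion between root algebras, and each old edge inside the cone.
All of these therefore persist.
By elementarity, for old $z$ the theory $\Theta_z^*$ is conservative over $\Theta_z$, and $D_z^*$ gains no old individual.

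Since $g$ need not be injective, we add copies.
Let $E=D_u\setminus D_w$.
For each world $z$ of the extended cone, let $D_z'$ be the disjoint union of $D_z^*$ and $E$.
Let $\pi_z:D_z'\to D_z^*$ be the identity on $D_z^*$ and $g$ on $E$.
Interpret $f(\vec d)$ as in $D_u$ if $\vec d$ lies in $D_u$, and as $f(\pi_z\vec d)\in D_z^*$ otherwise.
The two rules agree on tuples from $D_w$.
Hence $D_u$ and $D_z^*$ are subalgebras of $D_z'$, and $\pi_z$ is a surjective homomorphism.
Put $\Theta_z'=\pi_z^{-1}\Theta_z^*$.

The same $E$ and $g$ are used throughout the cone.
So subalgebra inclusions, inclusions of theories, (S1)--(S4), and edges inside the cone are all preserved.
Edges entering the cone are preserved because their sources are unchanged and their targets only grow.
No edge leaves the cone.
Now place the block of $u$ above all $c\sqsubseteq a$ and below all $c\sqsupseteq b$.
The result is an enlargement in which $w\to_p u\to_p r$.
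It follows that $w\to_p u\to_p z$ for every $z$ in $b$.

\emph{Iteration.}
Start with $H$ alone.
In each round, perform both operations on all instances present at the start of the round, one at a time, taking unions at limits.
Their effects persist under enlargement.
The union of countably many rounds satisfies (R1)--(R5).
\end{proof}

\begin{lemma}\label{lem:label}
Suppose a scaffold over $\Sigma$ has relations satisfying (R1)--(R5).
Let $X_0,X_1,\dots$ be relation symbols outside $\Sigma$, of any arities.
Then there is a modal model $K$ over the extended signature that satisfies WSF.
Its worlds are pairs $(w,\ell)$, including $(w,\emptyset)$ for every $w$.
World $(w,\ell)$ has algebra $D_w$, and for each $\Sigma$-sentence $\phi$ over $D_w$,
\begin{equation}\label{eq:truth}
K,(w,\ell)\models\phi\quad\text{iff}\quad\phi\in\Theta_w.
\end{equation}
\end{lemma}

\begin{proof}
A \emph{label} for $w$ is a finite partial function $\ell$ from $\N$ to $D_w\cup\{\top\}$, where $\top$ is a new symbol.
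The worlds of $K$ are all pairs $(w,\ell)$ of a world and a label for it.
Read equality and the relations of $\Sigma$ off $\Theta_w$.
The equality rules make this a legitimate interpretation.
Interpret $X_n$ as the full relation if $\ell(n)=\top$, and as the empty relation otherwise.
Define
\begin{align*}
F(w,\ell,p)&=\{n:\ell(n)=\top,\text{ or }\ell(n)\in D_w\text{ and }(\ell(n)\spk p)\in\Theta_w\},\\
(w,\ell)\le(w',\ell')&\quad\text{iff}\quad w\le w'\text{ and }\ell\subseteq\ell',\\
(w,\ell)\le_p(u,m)&\quad\text{iff}\quad w\to_p u\text{ and }m(n)=\top\text{ for all }n\in F(w,\ell,p).
\end{align*}
Let $m_{w,\ell,p}$ be the label with domain $F(w,\ell,p)$ and constant value $\top$.
Whenever $w\to_p u$, we have $(w,\ell)\le_p(u,m_{w,\ell,p})$.

\emph{IT, ID and F2.}
The set $F$ grows along $\le$.
With (R2), this shows that $R_p(w,\ell)$ is just the set of $\le_p$-successors of $(w,\ell)$, and that it is upward closed.
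That gives F2.
If $(w,\ell)\le_p(u,m)$, then $F(w,\ell,p)\subseteq F(u,m,p)$, so $\le_p$ is transitive by (R3).
If $(w,\ell)\le_p(z,k)$, choose $u$ with $w\to_p u\to_p z$.
Since $F(u,m_{w,\ell,p},p)=F(w,\ell,p)$, we have
\[
(w,\ell)\le_p(u,m_{w,\ell,p})\le_p(z,k).
\]
So $\le_p$ is dense.

\emph{Speaksfor.}
Suppose $(p\spk q)\in\Theta_w$ and $(w',\ell')\ge(w,\ell)$.
By \rn{sf-t}, $F(w',\ell',p)\subseteq F(w',\ell',q)$.
With (R4), this gives $R_q(w',\ell')\subseteq R_p(w',\ell')$.
So $p\spk q$ is true at $(w,\ell)$.

Suppose instead that $(p\spk q)\notin\Theta_w$.
Then $\false\notin\omega(w,q)$, since otherwise $\omega(w,q)$ would contain $p\spk q$ and \rn{sf-i} would apply.
By (R5), there is a $u$ with $w\to_q u$.
Choose $n$ outside the domain of $\ell$, and let $\ell'=\ell\cup\{n\mapsto p\}$.
Then $n\in F(w,\ell',p)$ by \rn{sf-r}, but $n\notin F(w,\ell',q)$.
So the sentence $X_n(p,\dots,p)$ is true throughout $R_p(w,\ell')$, and it is false at $(u,m_{w,\ell',q})\in R_q(w,\ell')$.
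Hence $p\spk q$ is false at $(w,\ell)$, and it has the witness that WSF requires.

\emph{Truth.}
We prove~\eqref{eq:truth} by induction on the number of connectives and quantifiers.
The case of \Spk\ has just been done.
The first-order cases use primeness and (S1)--(S3), together with the fact that $w\le w'$ implies $(w,\ell)\le(w',\ell)$.
The case of \Says\ uses (R5), since the first components of $R_p(w,\ell)$ are exactly the $\to_p$-successors of $w$.

\emph{HO.}
Suppose $R_q(y)\subseteq R_p(y)$ for every $y\in R_q(w,\ell)$.
That set is upward closed, so $p\spk q$ is true throughout it.
By~\eqref{eq:truth}, $\Theta_w$ contains $q\says(p\spk q)$, and hence $p\spk q$.
So $R_q(w,\ell)\subseteq R_p(w,\ell)$.

Finally, in the fixed setting, (S4) and (R5) show that an individual added along $\le$ has no successors.
\end{proof}

\subsection*{Theorem \ref{thm:btok}.}
\begin{proof}
For each world $w$ of $B$, let $\Theta_w$ be the set of sentences true at $w$.
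By proposition~\ref{prop:sound} and the truth clauses, this is a scaffold, and its sets $\omega(w,p)$ are the worldviews of $B$.
Apply lemma~\ref{lem:dense}, and then lemma~\ref{lem:label} with nullary $X_n$.
Delete the worlds $(w,\ell)$ with $w$ in $B$ and $\ell\neq\emptyset$.
Identify $(w,\emptyset)$ with $w$ for $w$ in $B$.
This gives (1).

No $\le_p$ edge ends at a world over $B$, and no other world is $\le$-below one.
So the deletion changes none of the sets $R_p$ at the surviving worlds, and it changes no truth value outside $B$.
The frame conditions still hold, because IT, ID and F2 were verified with $w'=w$.
At worlds of $B$, all \Says\ sentences keep their truth values, which by~\eqref{eq:truth} agree with $B$ on $\Sigma$.

If $B,w\models p\spk q$, the inclusions established in lemma~\ref{lem:label} make it true in $K$.
If not, there are $w'\ge w$ in $B$ and $\phi\in\omega(w',p)\setminus\omega(w',q)$.
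Then $K,w'\models p\says\phi$ and $K,w'\not\models q\says\phi$.
This refutes $p\spk q$ at $w$ in $K$ and supplies the witness for WSF, proving (3).
The remaining connectives have the same clauses in $B$ and $K$, so (2) follows by induction.
\end{proof}

\subsection*{Theorem \ref{thm:complete}.}
\begin{proof}
Soundness is proposition~\ref{prop:sound}.
Suppose $\Gamma\nvdash\phi$.
Let $A$ be the term algebra on a copy of the variables, and let $v$ send each variable to its copy.
Theorems are closed under substitution, so $(\Gamma[v],\{\phi[v]\})$ is consistent over $A$.
Lemmas~\ref{lem:realize}, \ref{lem:dense} and~\ref{lem:label} give a modal model $K$ with a world at which $\Gamma[v]$ is true and $\phi[v]$ is false.
Forgetting the symbols $X_n$ proves (1).

For (2), choose distinct symbols $X_0,X_1,\dots$ of $\Sigma$ that do not occur in $\Gamma$ or $\phi$.
Carry out the same construction over $\Sigma$ without those symbols, and use them in lemma~\ref{lem:label}.
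Now $K$ is a model over $\Sigma$ that satisfies WSF.
By proposition~\ref{prop:ktob}, $\ktob(K)$ is a belief model that refutes $\Gamma\models_{\mathsf B}\phi$.
\end{proof}

\subsection*{Theorem \ref{thm:finite}.}

For parts (2) and (3), let $\Sigma$ be finite and relational, and let $p$ and $q$ be variables.
Let $\gamma_0$ be the conjunction of the following formulas, universally quantified over all variables except $p$ and $q$:
\begin{enumerate}
\item[(G1)] $p\ne q$, and $x=y\vee x\ne y$;
\item[(G2)] $\neg r(\vec x)$, for each relation symbol $r$;
\item[(G3)] $x=y\imp z\says(x=y)$, and $x\ne y\imp z\says(x\ne y)$;
\item[(G4)] $(x\says\false)\Leftrightarrow(x\ne p\wedge x\ne q)$;
\item[(G5)] $(x\spk y)\Leftrightarrow\bigl(x=q\vee(x=p\wedge y=p)\vee(y\ne p\wedge y\ne q)\bigr)$.
\end{enumerate}
Let $\gamma$ be $\gamma_0\wedge(q\says\gamma_0)$.
Let $\chi$ be $\forall x\,(x=p\vee x=q)$.
Let $\lambda_k$ state that there exist $k$ pairwise unequal individuals.
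Put
\[
U_2=\{\gamma,\ \chi,\ q\says\chi\},\qquad U_\infty=\{\gamma\}\cup\{\lambda_k:k\ge1\}.
\]

\begin{lemma}\label{lem:collapse}
$U_2\models_{\mathsf B}\false$ and $U_\infty\models_{\mathsf B}\false$.
\end{lemma}

\begin{proof}
Let $U$ be either set.
First, $U\vdash z\says\theta$ for each $\theta\in U$ and each variable $z$.
For $\lambda_k$ this follows from (G3).
For the other members, transparency gives $U\vdash q\says\theta$, and (G5) gives $U\vdash q\spk z$.
By \rn{says-lri}, therefore,
\begin{equation}\label{eq:nec}
U\vdash\alpha\quad\text{implies}\quad U\vdash z\says\alpha.
\end{equation}

An \emph{equality formula} is a propositional combination of equations between variables.
By (G1), such formulas obey classical logic under $U$.
Put an equality formula $\epsilon$ in disjunctive normal form.
Then (G3) and~\eqref{eq:nec} give $U\vdash\epsilon\imp z\says\epsilon$, and likewise for $\neg\epsilon$.
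Splitting on $\epsilon\vee\neg\epsilon$, we obtain
\begin{equation}\label{eq:saysq}
U\vdash(z\says\epsilon)\Leftrightarrow\bigl(\epsilon\vee(z\says\false)\bigr).
\end{equation}

We claim that every formula is provably equivalent, under $U$, to an equality formula.
The proof is by induction.
Atoms are handled by (G2) and (G5), and the propositional connectives are immediate.
For $z\says\phi$, use the induction hypothesis, \eqref{eq:nec}, \eqref{eq:saysq} and (G4).

For the quantifiers, let $\epsilon(x)$ be an equality formula.
Under $U_2$, formula $\exists x\,\epsilon$ is equivalent to $\epsilon(p)\vee\epsilon(q)$, and $\forall x\,\epsilon$ to $\epsilon(p)\wedge\epsilon(q)$.
Under $U_\infty$, let $y_1,\dots,y_m$ be the other variables of $\epsilon$.
Obtain $\epsilon^-$ by replacing $x=x$ with $\true$ and all other equations involving $x$ with $\false$.
By (G1), any $x$ either equals some $y_i$ or differs from them all.
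By $\lambda_{m+1}$ and finitely many case distinctions, some $x$ differs from them all.
So $\exists x\,\epsilon$ is equivalent to $\epsilon^-\vee\bigvee_i\epsilon(y_i)$, and $\forall x\,\epsilon$ to $\epsilon^-\wedge\bigwedge_i\epsilon(y_i)$.
This proves the claim.

By (G4), $U$ refutes $p\says\false$ and $q\says\false$.
The claim, \eqref{eq:nec} and~\eqref{eq:saysq} now give $U\vdash(p\says\phi)\Leftrightarrow(q\says\phi)$ for every $\phi$.
Suppose $U$ were true at a world $w$ of a belief model.
By soundness, $p$ and $q$ would have the same worldview at every $w'\ge w$.
So $p\spk q$ would be true at $w$, contradicting (G1) and (G5).
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:finite}]
All modal models below have the identity as $\le$, so they belong to both settings.

\emph{Parts (1) and (2).}
Let $K_2$ have two worlds $a$ and $b$ with the same algebra on $\{p,q\}$, identity as equality, and empty relations.
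At both worlds, put $R_q=\{a,b\}$ and $R_p=\{a\}$.
The frame conditions hold, and $p\spk q$ is false at both worlds.
By induction, $a$ and $b$ satisfy the same sentences.

Let $\Gamma$ consist of all formulas $\forall\vec x\,\bigl((p\says\psi)\imp(q\says\psi)\bigr)$, where $\vec x$ lists the free variables of $\psi$ other than $p$ and $q$.
Then $\Gamma\models_{\mathsf B}p\spk q$.
But $\Gamma$ is true in $K_2$, so $\Gamma\nvdash p\spk q$ by proposition~\ref{prop:sound}.
That proves (1).
If $\Sigma$ is finite and relational, $U_2$ is true in $K_2$.
So $\neg\bigwedge U_2$ is not derivable, although it is valid by lemma~\ref{lem:collapse}.
That proves (2).

\emph{Part (3).}
Call the four symbols $Y$, $<$, $\mathit{Add}$ and $\mathit{Mul}$.
We use the following standard fact~\cite[chapter~16]{Rogers}.
It is $\Sigma^1_1$-complete to decide, for a classical first-order sentence $\sigma$ in these symbols, whether some $Y\subseteq\N$ makes $\sigma$ true in the standard natural numbers.

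Let $\alpha$ state that $<$ is a strict linear order with a least element and immediate successors, and that $\mathit{Add}$ and $\mathit{Mul}$ are graphs of functions obeying the usual recursion equations.
Let $\sigma'$ be a classical prenex form of $\alpha\wedge\sigma$.
Let $\delta$ be the universal closure of excluded middle for equality and for each relation symbol.
Define $\Psi_\sigma$ to be
\[
\delta\wedge\sigma'\wedge\forall n\,\exists p\,\exists q\,\Bigl(\neg(q\says\false)\wedge(q\says\gamma)\wedge\forall x\,\forall y\,\bigl(x<y\wedge y<n\imp q\says(x\ne y)\bigr)\Bigr).
\]
We show that $\Psi_\sigma$ is true at some world of some belief model iff $\sigma$ has a standard model.
Then $\neg\Psi_\sigma$ is valid iff $\sigma$ has none, which proves (3).

Suppose $\Psi_\sigma$ is true at $w$.
By $\delta$, quantifier-free sentences without \Says\ or \Spk\ are evaluated classically at $w$.
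Since $\sigma'$ is prenex, it is classically true in the first-order structure on $D_w/{=_w}$.
Suppose some $n$ had infinitely many predecessors there, and take the corresponding $p$ and $q$.
Then $\omega(w,q)$ contains $\gamma$ and every $\lambda_k$.
By lemma~\ref{lem:collapse} and Worldview Closure it contains $\false$, contrary to $\Psi_\sigma$.
So every element has finitely many predecessors, and $\alpha$ forces the structure to be standard.

Conversely, suppose $\sigma$ has a standard model.
We build a modal model with a world $o$ and worlds $(n,k)$ for $n,k\in\N$.
World $o$ carries the standard model, with any further relations empty.
Put $p_n=2n$ and $q_n=2n+1$.
World $(n,k)$ has domain $\N\cup\{e_1,\dots,e_k\}$, with the $e_i$ new, and all its relations are empty.
Its equality identifies all numbers greater than $2n+1$ and nothing else, so it has $2n+3+k$ classes.
The only edges are
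\[
o\le_{q_n}(n,k),\qquad (n,k)\le_{q_n}(n,k')\ \text{ for }k'\ge k,\qquad (n,k)\le_{p_n}(n,k')\ \text{ for even }k'\ge k.
\]
Each relation is transitive.
Each is dense, because the target of every edge has a loop of the same relation.
At $(n,k)$ we have $\emptyset\ne R_{p_n}\subsetneq R_{q_n}$, and all other individuals have no successors.
Hence $\gamma_0$, and so $\gamma$, holds there of $p_n$ and $q_n$.
It follows that $\Psi_\sigma$ is true at $o$.

To check HO for $R_y\subseteq R_x$, we may assume that $R_y$ is nonempty at the world in question.
At $(n,k)$, whether the inclusion holds does not depend on $k$, so the hypothesis of HO implies its conclusion.
At $o$, we have $y=q_n$ for some $n$, and the hypothesis forces $x=q_n$.

To check WSF, suppose $R_y\not\subseteq R_x$ at some world.
If $R_x$ is empty there, $\false$ is a witness.
Otherwise there are two cases.
At $(n,k)$, we have $x=p_n$ and $y=q_n$.
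For any odd $k'\ge k$, the sentence ``there are not exactly $2n+3+k'$ individuals'' is then a witness.
At $o$, we have $x=q_m$ and $y=q_n$ with $m\ne n$, and $q_n\says\false$ is a witness.
By proposition~\ref{prop:ktob}, $\Psi_\sigma$ is true at a world of a belief model.
\end{proof}

\end{document}
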